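\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\title[Exotic group $C^*$-algebras in real rank one]{An elementary approach to exotic group $C^*$-algebras in real rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Laat and Siebenand determined which of the algebras $C^*_{L^{p+}}(G)$ coincide when $G$ is a classical simple Lie group with real rank one. We give a self-contained proof of their theorem that uses no classification of representations, no asymptotic expansions of matrix coefficients and no Kunze-Stein theorem. The algebras are distinguished by the norms of indicator functions of balls. The sharp threshold $2n+1$ for $\mathrm{Sp}(n,1)$ is derived from a sign in an identity between $2\times 2$ matrices. The same argument gives the threshold $\frac{11}{3}$ for $\mathrm{F}_{4(-20)}$.
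\end{abstract}

\maketitle

\section{Introduction and main results}

A $C^*$-completion of the convolution algebra $C_c(G)$ of a locally compact group $G$ is called exotic if it is a proper quotient of $C^*(G)$ and has $C^*_r(G)$ as a proper quotient, both via the canonical maps. Brown and Guentner \cite{BG13} proposed to construct such completions from decay conditions on matrix coefficients. This produces a continuum of exotic algebras for free groups \cite{Oka14}, for $\mathrm{SL}(2,\R)$ \cite{Wie15}, and for $\mathrm{SO}_0(n,1)$ and $\mathrm{SU}(n,1)$ \cite{SW24}.

The relevant decay condition is the following. A unitary representation $\pi$ on $\cH$ is an $L^p$-representation if the functions $\pi_{\xi,\eta}=\langle\pi(\cdot)\xi,\eta\rangle$ belong to $L^p(G)$ for all $\xi,\eta$ in some dense subspace of $\cH$. It is an $L^{p+}$-representation if it is an $L^{p+\varepsilon}$-representation for each $\varepsilon>0$. For $p\in[2,\infty]$, the algebra $C^*_{L^{p+}}(G)$ is the completion of $C_c(G)$, or equivalently of $L^1(G)$, in the norm
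\[
 \|f\|_{L^{p+}}=\sup\{\|\pi(f)\| \mid \pi \text{ is an $L^{p+}$-representation}\}.
\]

This article gives direct proofs of the two main results of de Laat and Siebenand \cite{dLS21}. The first concerns the set $\widehat G_{L^{p+}}$ of classes of irreducible $L^{p+}$-representations. The terminology is recalled in Section \ref{sec:ks}.

\begin{thm}[de Laat-Siebenand]\label{thm:ks}
If $G$ is a Kunze-Stein group and $p\in[2,\infty]$, then $\widehat G_{L^{p+}}$ is a closed ideal of $\widehat G$.
\end{thm}

The second is our main subject. Let $\Phi(G)$ be the infimum of those $p\in[1,\infty]$ for which all non-trivial irreducible unitary representations of $G$ are $L^{p+}$-representations.

\begin{thm}[de Laat-Siebenand]\label{thm:main}
Let $G$ be a connected Lie group with finite center that is locally isomorphic to $\mathrm{SO}_0(n,1)$, $\mathrm{SU}(n,1)$ or $\mathrm{Sp}(n,1)$, where $n\geq 2$. Put $p_0=\infty$ in the first two cases and $p_0=2n+1$ in the third.
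\begin{enumerate}[(i)]
\item If $2\leq q<p\leq p_0$, then the canonical map $C^*_{L^{p+}}(G)\twoheadrightarrow C^*_{L^{q+}}(G)$ is not injective.
\item If $p,q\in[p_0,\infty)$, then $C^*_{L^{p+}}(G)=C^*_{L^{q+}}(G)$.
\item We have $\Phi(G)=p_0$.
\end{enumerate}
\end{thm}

The proof in \cite{dLS21} combines five substantial results:
\begin{itemize}
\item Cowling's theorem that $G$ is a Kunze-Stein group \cite{Cow78};
\item the theorem of Samei and Wiersma on such groups \cite[Theorem 5.3]{SW24};
\item Kostant's classification of the spherical unitary dual \cite{Kos69};
\item Harish-Chandra's asymptotics of spherical functions;
\item the value of $\Phi(\mathrm{Sp}(n,1))$, which is quoted from \cite{Li95} and rests on the classification of the unitary dual \cite{Bal81}.
\end{itemize}
Recent work on integrability exponents likewise relies on the Langlands classification \cite{Gor26} or on the theory of leading exponents \cite{Lia26}.

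Our proof of Theorem \ref{thm:main} uses none of these results, nor Theorem \ref{thm:ks}, nor property (T). Its inputs are the Haar measure in polar coordinates, the spectral theorem, the Riesz-Thorin theorem and the Schur test. For (i), we estimate the norm of the normalized indicator function of a large ball. The Schur test bounds it from above, and an explicit positive definite function bounds it from below. For (ii), we split an arbitrary unitary representation of $\mathrm{Sp}(n,1)$ into even and odd vectors under the involution $\diag(-1,-1,1,\ldots,1)$. For odd vectors, a cancellation improves any decay exponent $s$ to any exponent below $\min(s+1,3)$. Passing to even vectors costs $1$, which leaves every exponent below $2$. Since the volume growth exponent is $4n+2$, this gives the threshold $2n+1$.

For $\mathrm{F}_{4(-20)}$, it is shown in \cite{dLS21} that the algebras are pairwise distinct for $p\in[2,\frac{11}{3}]$ and coincide for $p\in[\frac{22}{3},\infty)$. Our proof of (ii) settles the remaining interval.

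\begin{thm}\label{thm:f4}
We have $C^*_{L^{p+}}(\mathrm{F}_{4(-20)})=C^*_{L^{q+}}(\mathrm{F}_{4(-20)})$ for all $p,q\in[\frac{11}{3},\infty)$.
\end{thm}

Several of our ingredients are known, although we prove them all. Lemma \ref{lem:interpolation} is contained in \cite{SW24} and builds on the spectral radius argument of \cite{CHH88} and \cite{Oka14}. The idea of separating the algebras by a one-parameter family of positive definite functions is from \cite{Oka14} and \cite{SW24}. There the family comes from the Haagerup property, which $\mathrm{Sp}(n,1)$ lacks. We use the Berezin kernels instead, whose positivity (Lemma \ref{lem:berezin}) is classical; see \cite{FH74}, \cite{vDH97} and \cite{Ner01}. We prove it by means of the Riesz integral (see \cite[Chapter VII]{FK94}). Lemma \ref{lem:schur} is a case of Herz's majorization principle \cite{Her70}.

Obtaining decay by dilating the spectral measure of a unipotent subgroup is also a standard device (see \cite{Cow79} and \cite[Chapter V]{HT92}), and Fourier analysis on such a subgroup underlies the Cowling-Haagerup proof of property (T) for $\mathrm{Sp}(n,1)$ in \cite[Section 3.3]{BHV08}. Lemma \ref{lem:odd} reflects the fact, visible in Dixmier's classification \cite{Dix61}, that unitary representations of $\mathrm{Sp}(1,1)$ in which $-I$ acts as $-1$ are tempered. To our knowledge, the direct proof of that lemma and its use in Proposition \ref{prp:decay} are new. Theorem \ref{thm:f4} can presumably also be extracted from the classification in \cite{BB83}.

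Section \ref{sec:prelim} fixes notation, and Section \ref{sec:norm} contains a general bound for $\|\cdot\|_{L^{p+}}$. Theorem \ref{thm:ks} is deduced from it in Section \ref{sec:ks}, which is not needed afterwards. Theorems \ref{thm:main} and \ref{thm:f4} are proved in Section \ref{sec:rankone}.

\section{Preliminaries}\label{sec:prelim}

We write $\lambda$ for the left regular representation, $|E|$ for the Haar measure of a set $E$, and $p'$ for the exponent conjugate to $p$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Matrix coefficients}\label{subsec:coefficients}
If a continuous positive definite function $\varphi$ lies in $L^p(G)$, then its GNS representation is an $L^p$-representation. Indeed, on the span of the orbit of the cyclic vector, the coefficients are linear combinations of two-sided translates of $\varphi$.

If $G$ is not compact and $p<\infty$, then an $L^{p+}$-representation has no non-zero invariant vector. Indeed, a uniformly continuous function in $L^{p+1}(G)$ vanishes at infinity, so by density all coefficients vanish at infinity.

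\subsection{Hyperbolic spaces}\label{subsec:hyperbolic}
Let $\F\in\{\R,\C,\mathbb H\}$, let $d=\dim_\R\F$, and let $n\geq2$. Scalars act on the right. Put $\langle z,w\rangle=\sum_j\bar z_jw_j$ on $\F^n$, and equip $\F\times\F^n$ with the form
\[
 [(z_0,z),(w_0,w)]=\bar z_0w_0-\langle z,w\rangle .
\]
This form is preserved by $G_0=\mathrm{SO}_0(n,1)$, $\mathrm{SU}(n,1)$ or $\mathrm{Sp}(n,1)$, respectively, and the center of $G_0$ consists of scalars of modulus one.

Let $G$ be a connected Lie group with finite center that is locally isomorphic to $G_0$. Since $G/Z(G)\cong G_0/Z(G_0)$, each $g\in G$ determines a matrix in $G_0$ up to such a scalar. Hence $G$ acts on the $\F$-lines, and $|[v,gw]|$ is well defined. This allows us to treat all these groups at once.

Let $o=(1,0)$, and let $K<G$ be the stabilizer of the line $o\F$. The group $K$ is compact and acts transitively on the isotropic lines, which are the lines $(1,\zeta)\F$ with $|\zeta|=1$. Let $(a_t)$ be the one-parameter subgroup acting on the first two coordinates by $\left(\begin{smallmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{smallmatrix}\right)$. The group $G$ is unimodular, each of its elements has the form $ka_tk'$ with $k,k'\in K$ and $t\geq0$, and
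\begin{equation}\label{eq:haar}
 dg=C(\sinh t)^{dn-1}(\cosh t)^{d-1}\,dk\,dt\,dk'
\end{equation}
(see \cite[Proposition 2.4.6]{GV88}). For $t\geq1$, this density is comparable to $e^{2\rho t}$, where
\[
 \rho=\tfrac12d(n-1)+d-1 .
\]

Put $c(g)=|[o,go]|$, so that $c(g^{-1})=c(g)$ and $c(ka_tk')=\cosh t$. By \eqref{eq:haar}, we have $c^{-s}\in L^p(G)$ whenever $s>2\rho/p$. Finally, define $z_g\in\F^n$ by $go\in(1,z_g)\F$. Then $|z_g|<1$, and
\begin{equation}\label{eq:ball}
\begin{aligned}
 c(g^{-1}g')&=c(g)\,c(g')\,|1-\langle z_g,z_{g'}\rangle|,\\
 |[(1,\zeta),go]|&=c(g)\,|1-\langle\zeta,z_g\rangle| .
\end{aligned}
\end{equation}

\section{The norm of $C^*_{L^{p+}}(G)$}\label{sec:norm}

The following inequality is the only general fact about these norms that we need.

\begin{lem}\label{lem:interpolation}
Let $G$ be a locally compact group, let $p\in[2,\infty)$, and let $f\in L^1(G)$. Then
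\[
 \|f\|_{L^{p+}}\leq\|f\|_1^{1-2/p}\,\|\lambda(f)\|^{2/p}.
\]
\end{lem}

\begin{proof}
We may assume that $f\in C_c(G)$. Let $\pi$ be an $L^{p+}$-representation, let $p<r<\infty$, and put $h=f^**f$ and $A=\|f\|_1^{1-2/r}\|\lambda(f)\|^{2/r}$. By Riesz-Thorin interpolation between $L^1(G)$ and $L^2(G)$, left convolution by $h$ has norm at most $A^2$ on $L^{r'}(G)$. Let $\xi$ be a unit vector with $\pi_{\xi,\xi}\in L^r(G)$. Since $\pi(h)\geq0$, the inequalities of Jensen and H\"older give
\[
 \|\pi(f)\xi\|^{2k}\leq\langle\pi(h)^k\xi,\xi\rangle=\int_G h^{*k}\,\pi_{\xi,\xi}\,dg\leq A^{2k-2}\|h\|_{r'}\|\pi_{\xi,\xi}\|_r
\]
for all integers $k\geq1$. Hence $\|\pi(f)\xi\|\leq A$. Such vectors are dense in the unit sphere, so $\|\pi(f)\|\leq A$. Now let $r\downarrow p$.
\end{proof}

\section{Closed ideals in the unitary dual of Kunze-Stein groups}\label{sec:ks}

A locally compact group $G$ is a Kunze-Stein group if for each $r\in[1,2)$ there is a constant $C_r$ such that $\|\lambda(f)\|\leq C_r\|f\|_r$ for all $f\in L^1(G)\cap L^r(G)$. A unitary representation $\pi$ is weakly contained in a set $\Sigma$ of unitary representations if $\|\pi(f)\|\leq\sup_{\sigma\in\Sigma}\|\sigma(f)\|$ for all $f\in L^1(G)$. A set $\Sigma\subset\widehat G$ is closed if it contains all irreducible representations that it weakly contains. It is an ideal if it weakly contains $\pi\otimes\pi'$ whenever $\pi\in\Sigma$ and $\pi'$ is unitary.

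\begin{proof}[Proof of Theorem \ref{thm:ks}]
We may assume that $p<\infty$. Let $\sigma$ be a unitary representation with $\|\sigma(f)\|\leq\|f\|_{L^{p+}}$ for all $f$. We claim that $\sigma$ is an $L^{p+}$-representation. Let $\varphi$ be a coefficient of $\sigma$, let $1<r<2$ and $\delta>0$, and let $E$ be a compact subset of the open set $\{|\varphi|>\delta\}$. Lemma \ref{lem:interpolation}, applied to $f=1_E\,\bar\varphi/|\varphi|$, gives
\[
 \delta|E|\leq\int_Gf\varphi\,dg\leq C|E|^{1-2/p}|E|^{2/(pr)},
\]
with $C$ independent of $E$ and $\delta$. Thus $|\{|\varphi|>\delta\}|\leq C\delta^{-pr'/2}$. Since $\varphi$ is bounded and $r'>2$ is arbitrary, $\varphi$ lies in $L^{p+\varepsilon}(G)$ for all $\varepsilon>0$. This proves the claim, which shows in particular that $\widehat G_{L^{p+}}$ is closed.

If $\pi\in\widehat G_{L^{p+}}$ and $\pi'$ is unitary, then $\pi\otimes\pi'$ is an $L^{p+}$-representation, as one sees on elementary tensors. By the claim, all irreducible representations weakly contained in $\pi\otimes\pi'$ lie in $\widehat G_{L^{p+}}$. These representations compute the norm of $(\pi\otimes\pi')(f)$, so $\widehat G_{L^{p+}}$ is an ideal.
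\end{proof}

\section{Simple Lie groups with real rank one}\label{sec:rankone}

Let $G$ be as in Section \ref{subsec:hyperbolic}, and put $s_0=\max(d-2,0)$. The number $p_0$ of Theorem \ref{thm:main} then satisfies $2\rho/p_0=s_0$. For $T\geq2$, let $f_T$ be the indicator function of the ball $\{c\leq T\}$, normalized to have integral one. The first two lemmas provide the lower and the upper bound for its norms.

\begin{lem}\label{lem:berezin}
For $s>s_0$, the function $c^{-s}$ is positive definite on $G$.
\end{lem}

\begin{proof}
By \eqref{eq:ball}, it suffices to show that $|1-\langle z,w\rangle|^{-s}$ is a positive definite kernel on the open unit ball of $\F^n$. On the cone $\{(\tau,y)\in\R\times\im\F\mid\tau>|y|\}$, consider the measure $d\nu=(\tau^2-|y|^2)^{(s-d)/2}\,d\tau\,dy$. Since $s>s_0$, we have
\[
 \int e^{-\tau}\,d\nu=\Gamma(s)\int_{|y|<1}(1-|y|^2)^{(s-d)/2}\,dy<\infty .
\]
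The measure $\nu$ is Lorentz invariant and homogeneous of degree $s$. Hence, for $b\in\im\F$ and $a>|b|$,
\[
 \int e^{-\tau a-y\cdot b}\,d\nu=C(a^2-|b|^2)^{-s/2},
\]
where the dot is the Euclidean inner product. Analytic continuation in $b$ gives $\int e^{-\tau a-iy\cdot b}\,d\nu=C(a^2+|b|^2)^{-s/2}$ for all $a>0$ and $b\in\im\F$. Taking $a+b=1-\langle z,w\rangle$, we obtain
\[
 |1-\langle z,w\rangle|^{-s}=C\int e^{-\tau}\exp\bigl(\tau\re\langle z,w\rangle+i\,y\cdot\im\langle z,w\rangle\bigr)\,d\nu(\tau,y).
\]
In real coordinates on $\F^n$, the argument of $\exp$ is $z^{\mathsf T}(\tau I+iJ_y)w$, where $J_y$ is a real antisymmetric matrix of norm at most $|y|<\tau$. It is therefore a positive definite kernel. Exponentials and positive mixtures of positive definite kernels are positive definite, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:schur}
For $0<\beta<\rho$, we have $\|\lambda(f_T)\|\leq CT^{-\beta}$, with $C$ independent of $T$.
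\end{lem}

\begin{proof}
For a non-zero isotropic vector $\omega$, the number
\[
 \kappa=|[\omega,o]|^{\beta}\int_Gf_T(x)\,|[\omega,xo]|^{-\beta}\,dx
\]
depends only on the line $\omega\F$, and it does not change when this line is moved by $K$. Hence it is independent of $\omega$. Applying this to the vectors $g\omega$, we see that the positive function $h(g)=|[g\omega,o]|^{-\beta}$ satisfies $f_T*h=\kappa h$. The kernel of $\lambda(f_T)$ is symmetric and non-negative, so the Schur test gives $\|\lambda(f_T)\|\leq\kappa$.

Now take $\omega=(1,\zeta)$ and average over the unit sphere. By \eqref{eq:ball},
\[
 \kappa=\int_Gf_T(x)\,c(x)^{-\beta}\int_{|\zeta|=1}|1-\langle\zeta,z_x\rangle|^{-\beta}\,d\zeta\,dx .
\]
The inner integral is bounded in $x$. To see this, rotate $z_x$ to $(r,0,\ldots,0)$ with $0\leq r<1$, and note that $|1-r\zeta_1|\geq\frac12|1-\zeta_1|$. On the set where $|1-\zeta_1|\leq\delta$, we have $|\im\zeta_1|\leq\delta$ and $|(\zeta_2,\ldots,\zeta_n)|^2\leq2\delta$. This set thus has measure $O(\delta^{d-1+d(n-1)/2})=O(\delta^\rho)$, so $|1-\zeta_1|^{-\beta}$ is integrable. It follows from \eqref{eq:haar} that $\kappa\leq C\int_Gf_T\,c^{-\beta}\,dx\leq CT^{-\beta}$.
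\end{proof}

We turn to the decay of matrix coefficients for $G=\mathrm{Sp}(n,1)$. Replace the first two basis vectors $e_0,e_1$ by $(e_0\pm e_1)/\sqrt2$. On the first two coordinates, the form becomes $\bar v_0w_1+\bar v_1w_0$, the vector $o$ becomes $(1,1)/\sqrt2$, and $a_t$ becomes $\diag(e^t,e^{-t})$. Identify $\im\mathbb H$ with $\R^m$, where $m=3$. For $x,u\in\R^m$ with $|u|=1$, put
\[
 N(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\oplus I_{n-1},\qquad
 \iota_u\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix}=\begin{pmatrix}g_{11}&g_{12}u\\-g_{21}u&g_{22}\end{pmatrix}\oplus I_{n-1},
\]
and let $\gamma=(-I_2)\oplus I_{n-1}$. We use only the following two properties of these matrices.
\begin{enumerate}[(A)]
\item The maps $N\colon\R^m\to G$ and $\iota_u\colon\mathrm{SL}(2,\R)\to G$ are homomorphisms, $\iota_u$ depends smoothly on $u$ and maps $\mathrm{SO}(2)$ into $K$, and for every $u$,
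\[
 \iota_u\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}=a_t,\qquad
 \iota_u\begin{pmatrix}1&r\\0&1\end{pmatrix}=N(ru),\qquad
 \iota_u(-I)=\gamma .
\]
\item The $(-1)$-eigenspace $\fq$ of $\Ad(\gamma)$ in the Lie algebra $\fg$ is non-zero, and it is spanned by elements $X$ with $\Ad(a_t)X=e^{\pm t}X$.
\end{enumerate}
Property (A) follows from $\bar u=-u$ and $u^2=-1$. For (B), note that $\fq$ consists of the elements of $\fg$ whose two diagonal blocks vanish. It is non-zero because $n\geq2$, and conjugation by $a_t$ multiplies each entry of the off-diagonal blocks by $e^t$ or $e^{-t}$.

Let $\pi$ be any unitary representation of $G$, and let $\cH^\infty$ be its dense subspace of smooth vectors. We write $X\xi$ for the action of $X\in\fg$ on $\xi\in\cH^\infty$. Fix a basis $(X_i)$ of $\fg$. The letter $S$ denotes a Sobolev norm
\[
 S(\xi)=C\sum_{j=0}^{l}\sum_{i_1,\ldots,i_j}\|X_{i_1}\cdots X_{i_j}\xi\| ,
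\]
where $C$ and $l$ may increase from line to line, but do not depend on the vectors or group elements involved. Replacing $\xi$ by $\pi(k)\xi$ with $k\in K$, or by $X\xi$ with $X$ in a bounded set, only requires such an increase.

Let $\cH^\infty_\pm$ be the $(\pm1)$-eigenspaces of $\pi(\gamma)$ in $\cH^\infty$. They are orthogonal, and by (A) they are invariant under each group $\iota_u(\mathrm{SL}(2,\R))$.

\begin{lem}\label{lem:odd}
For every $s\in[0,m)$, there is a Sobolev norm $S$ such that
\begin{equation}\label{eq:odd}
 |\langle\pi(a_t)\xi,\eta\rangle|\leq e^{-st}S(\xi)S(\eta)\qquad(t\geq0,\ \xi,\eta\in\cH^\infty_-).
\end{equation}
\end{lem}

\begin{proof}
The case $s=0$ is trivial. It therefore suffices to assume \eqref{eq:odd} for some $s\geq 0$ and to deduce it for every exponent $\sigma$ with $0<\sigma<\min(s+1,m)$.

\emph{Step 1: cancellation along $N$.} Let $R_\theta=\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$ and $W=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $t\geq0$ and $\theta=\arctan e^{-t}$, multiplying out shows that
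\begin{equation}\label{eq:sign}
 \begin{pmatrix}1&\pm2\sinh t\\0&1\end{pmatrix}=\pm\,R_{\pm\theta}\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}WR_{\pm\theta}.
\end{equation}
Write $x\in\R^m$ as $x=(2\sinh t)u$ with $t\geq0$ and $|u|=1$, and put
\[
 F(\tau)=\bigl\langle\pi(a_t)\,\pi(\iota_u(WR_\tau))\eta,\ \pi(\iota_u(R_{-\tau}))\eta\bigr\rangle .
\]
Since $\pi(\gamma)\eta=-\eta$, identity \eqref{eq:sign} gives $\pi_{\eta,\eta}(N(\pm x))=\pm F(\pm\theta)$. As $N(-x)=N(x)^{-1}$, adding these two equations yields
\[
 2\re\pi_{\eta,\eta}(N(x))=F(\theta)-F(-\theta).
\]
The derivative $F'(\tau)$ is a sum of two coefficients of vectors in $\cH^\infty_-$, evaluated at $a_t$. So \eqref{eq:odd} gives $|F'(\tau)|\leq e^{-st}S(\eta)^2$, uniformly in $\tau$ and $u$. Since $\theta\leq e^{-t}\leq2(1+|x|)^{-1}$, we conclude that
\begin{equation}\label{eq:gain}
 |\re\pi_{\eta,\eta}(N(x))|\leq(1+|x|)^{-s-1}S(\eta)^2 .
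\end{equation}

\emph{Step 2: from $N$ back to $a_t$.} By the spectral theorem for $\pi\circ N$, every vector $v$ has a spectral measure $\mu_v$ on $\R^m$, with $\pi_{v,v}(N(x))=\int e^{ix\cdot y}\,d\mu_v(y)$. For $r>0$, the Fourier transform of the Gaussian gives
\[
 \int e^{-|y|^2/(2r^2)}\,d\mu_\eta(y)=Cr^m\int_{\R^m}e^{-r^2|x|^2/2}\,\re\pi_{\eta,\eta}(N(x))\,dx .
\]
Insert \eqref{eq:gain} and integrate against $r^{-\sigma-1}dr$ over $(0,\infty)$. Since $0<\sigma<m$, Tonelli's theorem yields
\[
 \int|y|^{-\sigma}\,d\mu_\eta(y)\leq S(\eta)^2\int_{\R^m}|x|^{\sigma-m}(1+|x|)^{-s-1}\,dx .
\]
The last integral is finite because $0<\sigma<s+1$. In particular, $\mu_\eta(\{0\})=0$.

We also have $\int|y|^\sigma\,d\mu_\xi\leq\int(1+|y|^{2m})\,d\mu_\xi\leq S(\xi)^2$, because $\int|y|^{2m}\,d\mu_\xi$ is a sum of squared norms of $m$-th derivatives of $\xi$. Finally, $a_{-t}N(x)a_t=N(e^{-2t}x)$, so $\mu_{\pi(a_t)\xi}$ is the image of $\mu_\xi$ under $y\mapsto e^{-2t}y$. The Cauchy-Schwarz inequality now gives
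\[
 |\langle\pi(a_t)\xi,\eta\rangle|^2\leq\int|y|^\sigma\,d\mu_{\pi(a_t)\xi}\int|y|^{-\sigma}\,d\mu_\eta\leq e^{-2\sigma t}S(\xi)^2S(\eta)^2 .\qedhere
\]
\end{proof}

One differentiation transfers this estimate to a dense set of vectors.

\begin{prp}\label{prp:decay}
Every unitary representation of $\mathrm{Sp}(n,1)$, $n\geq2$, without non-zero invariant vectors is an $L^{p+}$-representation for $p=\frac{2\rho}{m-1}=2n+1$.
\end{prp}

\begin{proof}
Fix $0<s<m-1$. We claim that for every $X\in\fg$, there is a Sobolev norm $S$ such that
\begin{equation}\label{eq:all}
 |\langle\pi(a_t)X\xi,\eta\rangle|\leq e^{-st}S(\xi)S(\eta)\qquad(t\geq0,\ \xi,\eta\in\cH^\infty).
\end{equation}
First let $X\in\fq$ satisfy $\Ad(a_t)X=e^{\pm t}X$. Then $X$ is skew-symmetric and interchanges $\cH^\infty_+$ and $\cH^\infty_-$. Writing $\xi_\pm$ and $\eta_\pm$ for the components in these spaces, we get
\[
 \langle\pi(a_t)X\xi,\eta\rangle=\langle\pi(a_t)X\xi_+,\eta_-\rangle-e^{\pm t}\langle\pi(a_t)\xi_-,X\eta_+\rangle .
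\]
The vectors $X\xi_+$, $\eta_-$, $\xi_-$ and $X\eta_+$ all lie in $\cH^\infty_-$, so \eqref{eq:all} follows from Lemma \ref{lem:odd} with exponent $s+1$. By (B), the claim holds for all $X\in\fq$.

The elements $X$ satisfying the claim form a Lie subalgebra, because $[X,Y]\xi=X(Y\xi)-Y(X\xi)$. The subalgebra generated by $\fq$ is normalized by both eigenspaces of $\Ad(\gamma)$, so it is a non-zero ideal. Since $\fg$ is simple, the claim follows.

Let $\cH_0$ be the span of the vectors $X\xi$ with $X\in\fg$ and $\xi\in\cH^\infty$. If $v\perp\cH_0$, then all the functions $t\mapsto\langle\pi(\exp tX)\xi,v\rangle$ are constant, so $v$ is invariant and hence zero. Thus $\cH_0$ is dense. For $\xi,\eta\in\cH^\infty$, expanding $\Ad(k')X$ in the basis $(X_i)$ and applying \eqref{eq:all} gives
\[
 |\pi_{X\xi,\eta}(ka_tk')|=|\langle\pi(a_t)(\Ad(k')X)\pi(k')\xi,\pi(k^{-1})\eta\rangle|\leq Ce^{-st},
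\]
uniformly in $k,k'\in K$. By \eqref{eq:haar}, the coefficients of vectors in $\cH_0$ lie in $L^r(G)$ for all $r>2\rho/s$. Now let $s\uparrow m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Since $q<p\leq p_0$, we can choose $s$ and $\beta<\rho$ such that
\[
 s_0\leq\frac{2\rho}{p}<s<\frac{2\beta}{q}.
\]
The function $c^{-s}$ lies in $L^p(G)$, equals $1$ at the identity, and is positive definite by Lemma \ref{lem:berezin}. Its GNS representation is an $L^p$-representation (Section \ref{subsec:coefficients}), so
\[
 \|f_T\|_{L^{p+}}\geq\int_Gf_T\,c^{-s}\,dg\geq T^{-s}.
\]
On the other hand, Lemmas \ref{lem:interpolation} and \ref{lem:schur} give
\begin{equation}\label{eq:upper}
 \|f_T\|_{L^{q+}}\leq CT^{-2\beta/q}.
\end{equation}
The two norms therefore differ for large $T$. An injective $*$-homomorphism of $C^*$-algebras is isometric, so the canonical map is not injective.

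(ii) Only the case $\F=\mathbb H$ needs proof. As $\mathrm{Sp}(n,1)$ is simply connected, $G$ is a quotient of it by a finite central subgroup. Lifting representations, we see that Proposition \ref{prp:decay} holds for $G$. Together with Section \ref{subsec:coefficients}, it shows that for $p\in[p_0,\infty)$, the $L^{p+}$-representations are exactly the unitary representations without non-zero invariant vectors. This class does not depend on $p$.

(iii) By the proof of (ii), we have $\Phi(G)\leq p_0$. Suppose that the inequality is strict, and choose $q$ and $p$ with $\max(2,\Phi(G))<q<p<p_0$. By \eqref{eq:upper} with $p$ in place of $q$, we have $\|f_T\|_{L^{p+}}\to0$, whereas $\int_Gf_T\,dg=1$. So the trivial representation does not extend to $C^*_{L^{p+}}(G)$. All irreducible representations of this algebra are then $L^{q+}$-representations, and $\|\cdot\|_{L^{p+}}\leq\|\cdot\|_{L^{q+}}$. This contradicts (i).
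\end{proof}

It remains to check that the exceptional group has the two properties used above.

\begin{proof}[Proof of Theorem \ref{thm:f4}]
The group $G=\mathrm{F}_{4(-20)}$ is a real form of the complex group $G_\C$ of type $\mathrm F_4$. Let $\vartheta$ be a Cartan involution, with maximal compact subgroup $K$ and Cartan subspace $\mathfrak a$. The positive restricted roots $\alpha$ and $2\alpha$ have multiplicities $8$ and $7$. Let $H\in\mathfrak a$ satisfy $\alpha(H)=1$, and put $a_t=\exp tH$. Then \eqref{eq:haar} holds with $d=8$ and $n=2$, so $2\rho=22$.

Put $m=7$, identify $\fg_{2\alpha}$ with $\R^m$, and let $N(x)=\exp x$. We use the inner product given by the Killing form and $\vartheta$. After scaling it, $(H,u,-\vartheta u)$ is an $\mathfrak{sl}_2$-triple for every unit vector $u\in\fg_{2\alpha}$ (see \cite[Proposition 6.52]{Kna02}). This triple integrates to a homomorphism $\mathrm{SL}(2,\C)\to G_\C$, which restricts to $\iota_u\colon\mathrm{SL}(2,\R)\to G$. We have $\iota_u(\mathrm{SO}(2))=\exp\R(u+\vartheta u)\subset K$. The element $\gamma=\iota_u(-I)=\exp(i\pi H)$ is independent of $u$, and it acts on $\fg_{j\alpha}$ by $(-1)^j$. Thus (A) and (B) hold, with $\fq=\fg_\alpha\oplus\fg_{-\alpha}$.

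The proofs of Lemma \ref{lem:odd} and Proposition \ref{prp:decay} now apply unchanged, with $\frac{2\rho}{m-1}=\frac{11}{3}$. We conclude as in the proof of Theorem \ref{thm:main}(ii).
\end{proof}

\end{document}
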